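# Infrared multiphoton resummation for a recoiling electron at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soft photons replace the pole of the electron propagator by a power-law edge, and a heat bath smooths this edge into a line. The line has been computed in the Bloch-Nordsieck model, where the electron has neither recoil nor spin. In this paper we derive it in non-relativistic QED, keeping both, with no expansion in the charge and no infrared regulator. We prove that the thermal spectral function is the zero temperature one convolved with an explicit distribution, up to a controlled error. If the infrared exponent is below one, which is the condition for the edge to be a peak, the rescaled line converges as $T\to0$ to a universal shape. This shape depends only on $\alpha$ and on the renormalized velocity. Its width vanishes at rest and grows with the velocity.

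## I. INTRODUCTION

A charged particle always carries a cloud of soft photons. Bloch and Nordsieck (BN) showed in 1937 that this cloud can be summed to all orders if the velocity of the electron is held fixed [1]. The pole of the propagator then becomes a power-law edge (see [2] for recent discussions). A heat bath adds absorption and stimulated emission. Weldon summed these processes for a classical current [3] and examined the mass shell at one loop [4]. Blaizot and Iancu solved the BN model in a hot plasma [5], and a variant with momentum loss was studied in [6]. For a bath of free photons, Jakovác and Mati obtained the Feynman gauge spectral function, in closed form at rest and numerically for a moving fermion [7]. This is the result presented in [8]. Their real time solution grows exponentially, so the spectral function has to be defined by a continuation in $\alpha$.

These resummations rest on the eikonal approximation, whose error is not estimated. The rigorous constructions of the dressed electron [9–12] do keep the recoil, but they concern $T=0$.

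In this paper we will remove the eikonal approximation at finite temperature. We work in non-relativistic QED, in Coulomb gauge and with a fixed ultraviolet cutoff. There the spectral function $\rho_T$ is a probability measure, and no continuation is needed. We will prove that, at a distance $w=xT$ from the mass shell,
$$\rho_T(w)\simeq Z\,T^{\gamma-1}S_v(x)\qquad(T\to0),$$
in the sense of weak convergence. The exponent $\gamma$ and the shape $S_v$ are explicit, and $Z$ is a zero temperature constant. We first recall the eikonal prediction for $S_v$, then prove that it is the exact limit, and finally compare it with [7,8]. The precise statement is in Section III C.

## II. THE INFRARED CATASTROPHE IN A HEAT BATH

We set $\hbar=c=1$ and $\alpha=e^2/4\pi$. Consider a charge with a fixed velocity $\mathbf v$, where $v=|\mathbf v|<1$. A transverse photon of frequency $\omega$ and direction $\hat{\mathbf n}$ raises the energy above the mass shell by $\omega\xi$, where $\xi=1-\mathbf v\cdot\hat{\mathbf n}$. The mean number of such photons is $d\gamma\,d\omega/\omega$, with
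$$d\gamma=\frac{\alpha}{4\pi^2}\frac{v^2-(\mathbf v\cdot\hat{\mathbf n})^2}{\xi^2}\,d\hat{\mathbf n}=\frac{\alpha}{2\pi v}\left[\frac2\xi-1-\frac{1-v^2}{\xi^2}\right]d\xi .\tag{1}$$
In the second form the azimuth has been integrated out, and $1-v\le\xi\le1+v$. We will need two moments:
$$\gamma=\int d\gamma=\frac{2\alpha}{\pi}\left(\frac{\operatorname{artanh}v}{v}-1\right),\qquad \kappa=\int\xi\,d\gamma=\frac\alpha\pi\left(1-\frac{1-v^2}{v}\operatorname{artanh}v\right).\tag{2}$$

Let $\nu_\sigma$ be the distribution of the energy carried by spontaneously emitted photons with $\omega<\sigma$. Let $\tau_T$ be that of the energy exchanged with the bath below a cutoff $\Lambda$. We write $\hat\mu(t)=\int e^{-iwt}\mu(dw)$ and $n(\omega)=1/(e^{\omega/T}-1)$. Then (cf. [3,5])
$$\ln\hat\nu_\sigma(t)=\int d\gamma\int_0^\sigma\frac{d\omega}\omega\left(e^{-i\omega\xi t}-1\right),\qquad \ln\hat\tau_T(t)=-2\int d\gamma\int_0^\Lambda\frac{d\omega}\omega\,n(\omega)(1-\cos\omega\xi t).\tag{3}$$

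The Laplace transform of $\nu_\sigma$ is a constant times $(\sigma s)^{-\gamma}\exp[-\int d\gamma\int_\sigma^\infty e^{-s\omega\xi}d\omega/\omega]$. The exponential is 1 plus the transform of a measure carried by $w\ge(1-v)\sigma$. Hence for $\gamma>0$ we have exactly
$$\nu_\sigma(dw)=c_v\,\sigma^{-\gamma}w^{\gamma-1}dw,\qquad 0\le w<(1-v)\sigma,\tag{4}$$
with a constant $c_v>0$. There is no atom at $w=0$, which is the infrared catastrophe.

The distribution $\tau_T$ is even and has variance $O(T^2)$. In the variable $x=w/T$ it converges weakly, as $T\to0$, to the distribution $\tau$ with
$$\ln\hat\tau(t)=-\int d\gamma\,\ln\frac{\sinh\pi\xi t}{\pi\xi t}.\tag{5}$$
The eikonal line shape is the edge broadened by $\tau$:
$$S_v=\tau*\frac{x_+^{\gamma-1}}{\Gamma(\gamma)},\qquad \hat S_v(t)=\exp\left[-\int d\gamma\,\ln\frac{i\sinh\pi\xi(t-i0)}{\pi\xi}\right].\tag{6}$$
For $v=0$ we have $\gamma=0$ and $S_0=\delta(x)$.

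## III. THE SOFT PHOTON CONTRIBUTION TO THE RECOILING ELECTRON: THE PAULI-FIERZ MODEL

We describe the bath in the Araki-Woods representation, with holes counted as modes of negative frequency [13]. A mode is $(\omega,\hat{\mathbf n},\lambda)$ with $|\omega|\le\Lambda$ and momentum $k=\omega\hat{\mathbf n}$. The measure is $\omega^2d\omega\,d\hat{\mathbf n}$, summed over the two polarizations $\lambda$. Photons above $\Lambda$ decouple and are omitted. With real transverse polarization vectors $\epsilon_\lambda$, put
$$g=\frac{\epsilon_\lambda(\hat{\mathbf n})}{\sqrt{2(2\pi)^3|\omega|}},\qquad b=-ik\times g .$$

For a weight $\eta(\omega)\ge0$ we take the Fock space over its support, with fields $A=a(\sqrt\eta g)+a^*(\sqrt\eta g)$ and $B=a(\sqrt\eta b)+a^*(\sqrt\eta b)$. At total momentum $P$ and unit bare mass, the time evolution is generated by
$$\tfrac12(P-P_f-eA)^2-\tfrac e2\,\mathbf s\cdot B+H_f,\qquad H_f=\mathrm d\Gamma(\omega),\quad P_f=\mathrm d\Gamma(k).\tag{7}$$
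Here $e\ne0$ and $\mathbf s$ are the Pauli matrices ($\mathbf s=0$ gives the spinless model). Three weights will occur:

- $\eta=\mathbf 1_{(0,\Lambda]}$ gives the usual Hamiltonian $H(P)$, with lowest energy $E(P)$.
- $\eta=\mathbf 1_{[\sigma,\Lambda]}$ gives $H_\sigma(P)$, with lowest energy $E_\sigma(P)$.
- $\eta=\mathbf 1_{\omega>0}+n(|\omega|)$ gives the thermal generator $L(P)$, which is not bounded below.

The argument $P$ is dropped when it is fixed. We will use the standard fact that $H_f$ and $(P-P_f-eA)^2$ are form bounded by $H_\sigma$, uniformly in $\sigma\ge0$.

Each operator $X$ of the form (7) is essentially self-adjoint on vectors with finitely many quanta. To see this, let $N$ be the number operator, $\mathcal V=P-P_f-eA$, and $X^*\psi=\pm i\psi$. Put $\chi_R=\chi(N/R)$, where $\chi$ is real and Lipschitz, equal to 1 on $[0,1]$ and to 0 beyond 2. The terms of $X$ that change $N$ are $O(N^{3/2})$ and change it by at most two, so $[\chi_R,[\chi_R,X]]$ is bounded uniformly in $R$. Since $X\ge\frac12\mathcal V^2-C(N+1)$, the real part of $\langle\chi_R^2\psi,X^*\psi\rangle$ gives $\|\mathcal V\chi_R\psi\|\le CR^{1/2}$. The imaginary part then gives
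$$\|\chi_R\psi\|^2\le CR^{-1/2}\left(\|\mathcal V\chi_{3R}\psi\|+1\right)\|\mathbf 1_{N\ge R-1}\psi\|\to0,$$
so $\psi=0$.

As in [7,8], the electron is a probe and is not part of the bath. We create it in a *hard* state $\Phi$. This is a unit vector with finitely many photons, all of frequency at least some $\sigma_0>0$. The bare electron is the case with no photons. The retarded propagator and the spectral measure are defined by
$$i\mathcal G_{ra}(t)=\theta(t)\langle\Phi,e^{-itL}\Phi\rangle=\theta(t)\,e^{-iEt}\int e^{-iwt}\rho_T(dw).\tag{8}$$
Replacing $L$ by $H$ defines $\rho_0$.

We call $P$ *regular* if there are a vector $\mathbf v$ and a number $M\ge1$ such that, for all $k$,
$$E(P+k)-E(P)\ge\mathbf v\cdot k-Mk^2,\qquad E(P+k)-E(P)\ge-(1-1/M)|k| .\tag{9}$$
The function $E(P)-P^2/2$ is an infimum of affine functions, so it is concave. Hence $\mathbf v=\nabla E(P)$ is the renormalized velocity, and $v\le1-1/M$. From now on, the quantities of Section II are evaluated at this $\mathbf v$.

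Regular momenta exist at every coupling; this use of concavity follows [12]. The first inequality holds for almost every $P$, by Alexandrov's theorem on second derivatives of concave functions and because $E$ is bounded below. The second forbids Cherenkov emission. Since $E\to\infty$ at large momenta, it has a minimum at some $P_0$, and $P_0=0$ without spin (see [12]). Put $d=|P-P_0|$. Concavity gives $E(P)\le E(P_0)+d^2/2$, and hence $E(P+k)\ge E(P)-d|k|$. This is immediate for $|k|\ge d$, and for $|k|<d$ it follows from concavity on the segment from $P$ to $P+dk/|k|$. Thus almost every $P$ with $d<1$ is regular, and $v\le d$.

Below, $P$ is a fixed regular momentum, and the constants $C,c>0$ are independent of $T$ and $\sigma$.

### A. The separation of the soft photons

Suppose that $\eta=\eta_h+\eta_s$. The map $\phi\mapsto(\sqrt{\eta_h/\eta}\,\phi,\sqrt{\eta_s/\eta}\,\phi)$ is an isometry that commutes with $\omega$ and $k$. Its second quantization intertwines (7) with the same expression on a product of a hard and a soft Fock space, in which $A$, $B$, $P_f$ and $H_f$ are sums of two parts. By essential self-adjointness it also intertwines the time evolutions. We treat two cases together, each with a small scale $\varepsilon$:

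- **(a)** $T>0$: here $\eta_h=\mathbf 1_{(0,\Lambda]}$, $\eta_s=n(|\omega|)$, $\varepsilon=T$ and $\sigma=0$, with $H_\sigma=H$.
- **(b)** $T=0$: here $\eta_h=\mathbf 1_{[\sigma,\Lambda]}$, $\eta_s=\mathbf 1_{(0,\sigma)}$ and $\varepsilon=\sigma$, with $L=H$.

Case (a) is the familiar description of thermal light as the vacuum plus a classical Gaussian field. Let $\Omega$ be the soft vacuum. A hard state $\Phi$ is mapped to $\Phi\otimes\Omega$, up to $O(e^{-\sigma_0/2T})$ in case (a), and exactly in case (b) once $\sigma<\sigma_0$.

Put $V=P-P_f^h-eA_h$, $U=V-\mathbf v$ and $Y=P_f^s+eA_s$. Then
$$L=L_{BN}+W,\qquad L_{BN}=H_\sigma+L_s,\qquad L_s=H_f^s-\mathbf v\cdot Y,\qquad W=-U\cdot Y+\tfrac12Y^2-\tfrac e2\,\mathbf s\cdot B_s .\tag{10}$$
The operator $L_s=\mathrm d\Gamma(\omega\xi)-e\mathbf v\cdot A_s$ is the BN generator. The operator $W$ contains the recoil and the spin flips caused by soft photons. Since $L_s$ describes independent forced oscillators,
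$$\ln\langle\Omega,e^{-itL_s}\Omega\rangle=\int d\gamma\int\frac{d\omega}{|\omega|}\,\eta_s(\omega)\left(e^{-i\omega\xi t}-1+i\omega\xi t\right).$$
Comparing with (3), we see that $L_s$ has the distribution $\tau_T$ in case (a), and $L_s+\kappa\sigma$ has the distribution $\nu_\sigma$ in case (b).

We have to show that $W$ is negligible, although $U$ is not small. The point is that $U$ is small between states of low energy. Trial states without soft photons give, for every $Q$,
$$E(Q)\le E_\sigma(Q)+C\sigma^2 .\tag{11}$$
Now combine the identity $H_\sigma(P-q)=H_\sigma-q\cdot V+q^2/2$ with (11) and the first inequality of (9). This gives
$$q\cdot U\le H_\sigma-E+C(q^2+\sigma^2)\qquad\text{for all }q.\tag{12}$$
This inequality takes over the role of the Ward identity in [7,8]: it controls the vertex through the propagator.

We measure energies in units of $\varepsilon$ and define $K=(H_\sigma-E)/\varepsilon+2\ge1$, $\ell=L_s/\varepsilon$ and $\tilde W=W/\varepsilon$. Take $q$ along the coordinate axes, with both signs and with $q^2=\varepsilon$. Together with $V^2\le C(H_\sigma+C)$, this yields
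$$\|K^{-1/2}U_jK^{-1/2}\|\le C\varepsilon^{1/2},\qquad\|U_jK^{-1/2}\|\le C .\tag{13}$$

On the soft space, let $m=1+|\omega|/\varepsilon$, $\mathcal N=1+\mathrm d\Gamma(m)$ and $\|\Psi\|_r=\|\mathcal N^r\Psi\|$ for $r=0,1,2,\dots$. In both cases
$$\|m^r\sqrt{\eta_s}\,g\|\le C_r\varepsilon,\qquad\|m^r\sqrt{\eta_s}\,b\|\le C_r\varepsilon^2 .\tag{14}$$
The usual bound $\|a^{\#}(\phi)\Psi\|_r\le C_r\|m^r\phi\|\,\|\Psi\|_{r+1}$ then shows that $Y/\varepsilon$, $B_s/\varepsilon^2$ and $\ell$ are bounded from $\|\cdot\|_{r+1}$ to $\|\cdot\|_r$, uniformly in $\varepsilon$. With (13) we obtain
$$\|K^{-1/2}\tilde W\Psi\|_r\le C_r\varepsilon^{1/2}\|K^{1/2}\Psi\|_{r+2},\qquad\|\tilde W\Psi\|_r\le C_r\|K^{1/2}\Psi\|_{r+2}.\tag{15}$$

Up to a phase, $e^{-it\ell}$ is the product of a free evolution, which commutes with $\mathcal N$, and a displacement by
$$\zeta=e\sqrt{\eta_s}\,(\mathbf v\cdot g)\,\frac{1-e^{-it\omega\xi/\varepsilon}}{\omega\xi},\qquad\|m^r\zeta\|\le C_r|t| .$$
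The displacement transforms $\mathcal N$ into $\mathcal N+a(m\zeta)+a^*(m\zeta)+\langle\zeta,m\zeta\rangle$. Therefore $\|e^{-it\ell}\Psi\|_r\le C_r(1+|t|)^{2r}\|\Psi\|_r$.

Let $G$ and $G_0$ be the resolvents of $(L-E)/\varepsilon$ and $(L_{BN}-E)/\varepsilon=K+\ell-2$ at a non-real point $z$ in a bounded set. The sign $\lesssim$ will allow a constant times a fixed power of $1/|\operatorname{Im}z|$. Writing $G_0$ as a time integral gives $\|G_0\Psi\|_r\lesssim\|\Psi\|_r$. Since $KG_0=1-(\ell-2-z)G_0$, we also have
$$\|KG_0\Psi\|_r\lesssim\|\Psi\|_{r+1}.\tag{16}$$

Now let $\Psi=\Phi\otimes\Omega$, with $\Phi$ any unit vector of the hard space. We apply (16) and (15) alternately, using that $K$ commutes with $G_0$ and $\mathcal N$. For every $r$,
$$\|KG_0\Psi\|_r\lesssim1,\quad\|K^{-1/2}\tilde WG_0\Psi\|_r\lesssim\varepsilon^{1/2},\quad\|K^{1/2}G_0\tilde WG_0\Psi\|_r\lesssim\varepsilon^{1/2},\quad\|\tilde WG_0\tilde WG_0\Psi\|\lesssim\varepsilon^{1/2}.$$
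The vectors $G_0\Psi$ and $G_0\tilde WG_0\Psi$ have finite norm $\|K\,\cdot\,\|_2$. Vectors with finitely many quanta are dense in this norm, and it bounds each term of (10). So both vectors lie in the domain of $L$, and we may use Dyson's equation twice:
$$(G-G_0)\Psi=-G_0\tilde WG_0\Psi+G\,\tilde WG_0\tilde WG_0\Psi .$$
The exact resolvent occurs only once, and $\|G\|\le1/|\operatorname{Im}z|$. This is why no lower bound on $L$ is needed. We conclude that $\|(G-G_0)\Psi\|\lesssim\varepsilon^{1/2}$.

For $\varphi\in C_c^\infty(\mathbb R)$, the Helffer-Sjöstrand formula [14] reads $\varphi(X)=\pi^{-1}\int\bar\partial\tilde\varphi(z)\,(X-z)^{-1}d^2z$. The extension $\tilde\varphi$ has compact support, and $\bar\partial\tilde\varphi$ vanishes on the real axis to any prescribed order. Hence
$$\left\|\left[\varphi\!\left(\frac{L-E}\varepsilon\right)-\varphi\!\left(\frac{L_{BN}-E}\varepsilon\right)\right]\Phi\otimes\Omega\right\|\le C_\varphi\,\varepsilon^{1/2},\tag{17}$$
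where $C_\varphi$ depends on $\varphi$ only through its support and finitely many derivatives.

### B. The Pauli-Fierz model at $T=0$

The thermal line is built on the power law predicted in [1], so we first extract that law from (17). Assume $\gamma<1$. We will show that
$$\lim_{x\to0}x^{-\gamma}\rho_0([0,x])=\frac{Z(\Phi)}{\Gamma(1+\gamma)}\tag{18}$$
exists and is finite. For $\gamma=0$ this is trivial, so let $\gamma>0$. We use case (b).

Consider the soft coherent state with amplitude $f=e\,\mathbf v\cdot g/(\omega\xi)$ on $\sigma^2<\omega<\sigma$. In this state $\langle L_s\rangle=-\kappa(\sigma-\sigma^2)$, $\langle Y^2\rangle=O(\sigma^2)$ and $\langle B_s\rangle=O(\sigma^2)$. Its product with any normalized vector of the hard space is a trial state for $H\ge E$. By (13), in such a state
$$0\le\langle H_\sigma-E-\kappa\sigma\rangle+C\sigma^{1/2}\langle H_\sigma-E+2\sigma\rangle .$$
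It follows that $H_\sigma-E-\kappa\sigma\ge-C\sigma^{3/2}$. Let $\mu_\sigma$ be the spectral measure of this operator in $\Phi$. The spectral measure of $L_{BN}-E$ is then $\mu_\sigma*\nu_\sigma$.

Choose a smooth non-increasing $\varphi$, equal to 1 below 1 and to 0 above $1+\delta\le2$. Define
$$F(x)=x^{-\gamma}\int\varphi(w/x)^2\rho_0(dw).$$
Given a small $x_0$, take $\sigma=4x_0/(1-v)$ and $x_0/2\le x\le x_0$. Then only the part (4) of $\nu_\sigma$ contributes, and the BN approximation of $F$ is
$$F_{BN}(x)=c_v\sigma^{-\gamma}\int\mu_\sigma(d\lambda)\,j(\lambda/x),\qquad j(y)=\int_0^\infty\varphi(y+q)^2q^{\gamma-1}dq .$$

The function $j$ is non-increasing, Lipschitz near 0, and positive at 0. Thus $j(\lambda/x)\le j(\lambda/x_0)$ for $\lambda\ge0$. For $-C\sigma^{3/2}\le\lambda<0$ the same holds up to a factor $1+C\sigma^{1/2}$. So $F_{BN}(x)\le(1+Cx_0^{1/2})F_{BN}(x_0)$.

Both spectra lie above $-\sigma$, so we may cut off $\varphi$ at negative arguments and apply (17). It gives $|\sqrt F-\sqrt{F_{BN}}|\le Cx_0^{(1-\gamma)/2}$, and therefore
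$$\sqrt{F(x)}\le\left(1+Cx_0^{1/2}\right)\sqrt{F(x_0)}+Cx_0^{(1-\gamma)/2}.\tag{19}$$
Since $\gamma<1$, the errors are summable over the scales $2^{-j}x_0$. Hence (19) holds for all $x<x_0$, with a larger $C$. Letting $x\to0$ and then $x_0\to0$, we find $\limsup F\le\liminf F<\infty$.

Finally, $\rho_0([0,x])\le x^\gamma F(x)\le\rho_0([0,(1+\delta)x])$. The upper and lower limits in (18) thus differ by at most a factor $(1+\delta)^\gamma$. Since $\delta$ is arbitrary, (18) follows.

### C. The Pauli-Fierz model at $T>0$

In case (a), the spectral measure of $L_{BN}-E$ in $\Phi\otimes\Omega$ is $\rho_0*\tau_T$. For $\varphi\in C_c^\infty(\mathbb R)$ and small $T$, (17) therefore gives
$$\left|\left[\int|\varphi(w/T)|^2\rho_T(dw)\right]^{1/2}-\left[\int|\varphi(w/T)|^2(\rho_0*\tau_T)(dw)\right]^{1/2}\right|\le C_{\varphi,\Phi}\,T^{1/2}.\tag{20}$$

Now let $\gamma<1$ and multiply (20) by $T^{-\gamma/2}$. The error tends to zero. The second integral, multiplied by $T^{-\gamma}$, is the average of
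$$I_T(y)=T^{-\gamma}\int|\varphi(w/T+y)|^2\rho_0(dw)$$
over the distribution $\tau_T$, taken in the variable $y$ in units of $T$.

By (18), $\rho_0([0,x])\le Cx^\gamma$ for all $x>0$, so $I_T(y)\le C(1+|y|)^\gamma$. Also by (18),
$$I_T(y)\to Z\int|\varphi(x+y)|^2\,\frac{x_+^{\gamma-1}}{\Gamma(\gamma)}\,dx,$$
uniformly for bounded $y$. The distribution of $y$ converges weakly to $\tau$, with bounded second moment. Hence the average converges to $Z\int|\varphi|^2S_v\,dx$. Every non-negative continuous function of compact support is a uniform limit of such squares $|\varphi|^2$, with supports in a fixed interval. We have thus arrived at our main result.

*Let the charge and the ultraviolet cutoff be arbitrary, let $P$ be regular, and let $\Phi$ be a hard state, with or without spin. Then the factorization (20) holds. If in addition $\gamma<1$, then for every continuous $\varphi$ of compact support*
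$$\lim_{T\to0}T^{-\gamma}\int\varphi(w/T)\,\rho_T(dw)=Z(\Phi)\int\varphi(x)\,S_v(x)\,dx .\tag{21}$$
*Here $S_v$ is given by (6) at the renormalized velocity $\mathbf v=\nabla E(P)$, and $Z(\Phi)$ is the zero temperature constant (18).*

The condition $\gamma<1$ says that the edge $w^{\gamma-1}$ diverges. For $\alpha=1/137$ it holds whenever $\operatorname{artanh}v<216$.

### D. The normalization factor

Equation (21) determines a line shape only if $Z(\Phi)>0$. Extended to unnormalized vectors, $\sqrt Z$ is a limit of seminorms, so its zeros form a linear subspace. We now show that for $\gamma<1$ this subspace is proper at every coupling, and that at weak coupling it does not contain the bare electron. The tools are the pull-through formula [9], dressing by momentum shells [10], and a compactness argument in the spirit of [12,15].

We first need two bounds on $E_\sigma$. Vectors with finitely many photons and none near $\omega=0$ form a core of $H(Q)$. With (11), this shows that $E_\sigma(Q)\to E(Q)$ for every $Q$. By concavity the convergence is locally uniform, and the supergradients of $E_\sigma(Q)-Q^2/2$ converge to $\mathbf v-P$ as $(\sigma,Q)\to(0,P)$ [16]. For small $\sigma$ we claim that
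$$E_\sigma(P+k)\ge E_\sigma-\left(1-\tfrac1{2M}\right)|k|\quad\text{for all }k,\qquad E_\sigma\le E+C\sigma .\tag{22}$$
The first bound follows for small $k$ from the convergence of the supergradients. For intermediate $k$ it follows from (9), and for large $k$ from the uniform lower bound on $E_\sigma$.

For the second bound, put $V'=V-P_f^s$ in case (b). By transversality,
$$H\ge H_\sigma(P-P_f^s)+H_f^s-eV'\cdot a_s(g)-e\,a_s^*(g)\cdot V'-\tfrac e2\,\mathbf s\cdot B_s .$$
Take a state with $\langle H\rangle\le E+\sigma$ and write $h=\langle H_f^s\rangle$. In this state $\langle V'^2\rangle\le C$, so the last three terms are bounded by $C(\sigma h)^{1/2}$. The first bound of (22) then gives $E+\sigma\ge E_\sigma+h/2M-C(\sigma h)^{1/2}\ge E_\sigma-C\sigma$.

For $\sigma\le|k|\le\Lambda$, define $D=H_\sigma-E_\sigma$ and $R_k=(D-k\cdot V+k^2/2+|k|)^{-1}$. By (22), $0\le R_k\le2M/|k|$. Since $k\cdot V\le D/2+C|k|$, we also have $R_k^{-1}\ge c(D+|k|)$. Moreover, (12) with $q^2=|k|$ gives $\pm U_j\le C|k|^{-1/2}(D+|k|)$. Let $\psi$ be a unit vector with $\|D\psi\|\le\sigma$. These three bounds imply $\|R_kU_j\psi\|\le C|k|^{-1/2}$.

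With $f=e\,\mathbf v\cdot g/(\omega\xi)$, the commutation relations give
$$(a(k)-f)\psi=R_k\left[(eg+fk)\cdot U+\tfrac e2\,\mathbf s\cdot b-\tfrac12fk^2\right]\psi+R_k(a(k)-f)D\psi .\tag{23}$$
At fixed $\sigma$, the operator $R_k(N+1)^{1/2}$ is bounded uniformly in $k$. So (23) extends from the core to the domain of $D$. For the same reason, its last term is as small as we wish in $L^2(dk)$ if $\|D\psi\|$ is small enough. The first term has norm at most $C|e|/|k|$. We can therefore choose $\psi$ such that
$$\int_{\sigma\le|k|\le s}\|(a(k)-f)\psi\|^2\,dk\le Ce^2s\qquad(\sigma\le s\le\Lambda).\tag{24}$$

Fix $\sigma_0$, put $s_j=2^{-j}\sigma_0$, and take $\sigma=s_J$. Let $\Pi_j$ project the modes in $[\sigma,s_j]$ on the coherent state of amplitude $f$, so that $\Pi_J=1$. Let $\Pi_{\rm vac}$ project the modes in $[\sigma,\sigma_0]$ on the vacuum. Then
$$\|(1-\Pi_j)\psi\|\le C|e|s_j^{1/2},\qquad\|\Pi_{\rm vac}\Pi_j\|=(\sigma/s_j)^{\gamma/2},$$
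by (24) and by $\int_{\sigma\le|k|\le s_j}f^2dk=\gamma\ln(s_j/\sigma)$. We expand $\psi=\Pi_0\psi+\sum_j(\Pi_{j+1}-\Pi_j)\psi$. For any projection $\mathcal Q$ acting on the spin and on the modes above $\sigma_0$, this gives
$$\|\mathcal Q\,\Pi_{\rm vac}\psi\|\ge(\sigma/\sigma_0)^{\gamma/2}\left(\|\mathcal Q\psi\|-C'|e|\sigma_0^{1/2}\right).\tag{25}$$
The sum over $j$ is bounded uniformly in $J$ because $\gamma<1$. Choose $\sigma_0$ with $C'|e|\sigma_0^{1/2}\le1/4$.

Next we find a finite rank $\mathcal Q$, independent of $\sigma$, with $\|\mathcal Q\psi\|\ge1/2$. Up to an arbitrarily small remainder, $a(k)\psi=R_k(eg\cdot V+\frac e2\mathbf s\cdot b)\psi$. On $\sigma_0\le|k|\le\Lambda$, the resolvent identity shows that $R_k$ is Lipschitz in norm, uniformly in $\sigma$. Approximate it by a step function of $k$, and let $\mathfrak f$ be spanned by the components of $g$ and $b$ restricted to the finitely many cells. For a fine partition, the mean number of photons above $\sigma_0$ orthogonal to $\mathfrak f$ is at most $1/4$. The mean number of all photons above $\sigma_0$ is bounded. So we can take for $\mathcal Q$ the projection on states with at most $n_0$ such photons, all in $\mathfrak f$, for a large fixed $n_0$.

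Let $\Phi_1,\dots,\Phi_p$ be an orthonormal basis of the range of $\mathcal Q$. These are hard states, and we denote their spectral measures by $\rho_0^{(i)}$. Regard $\psi$ as a state with no photons below $\sigma$. By (22) it has $\langle H-E\rangle\le C\sigma$. Then (25) and the Schwarz inequality give
$$c\,\sigma^\gamma\le\sum_i|\langle\Phi_i,\psi\rangle|^2\le C\sigma\sum_i\int\frac{\rho_0^{(i)}(dw)}{w+\sigma}.$$
If all $Z(\Phi_i)$ vanished, (18) and $\gamma<1$ would make the right side $o(\sigma^\gamma)$. This is a contradiction, so $Z$ does not vanish identically.

The constant $C'$ stays bounded as $e\to0$ at fixed $M$, $\Lambda$ and $P$. For $|e|<e_0(M,\Lambda,P)$ we may therefore take $\sigma_0=\Lambda$ and $\mathcal Q=1$. This proves $Z>0$ for the bare electron. The spin state does not matter, by symmetry under rotations about $P$ and reflections in a plane containing $P$.

For example, in the spinless model at small $\alpha$, the energy $E$ has a positive second radial derivative for $|P|<1/3$ [11]. It is therefore convex there, and all $|P|\le1/4$ satisfy (9) with one $M$ that is independent of $\alpha$.

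## IV. APPLICATIONS

As a first application we read off the damping. For $v>0$ and large $t$, (6) gives
$$\hat S_v(t)={\rm const}\cdot e^{-\pi\kappa t}\left[1+O\!\left(e^{-2\pi(1-v)t}\right)\right].$$
The singularities of $S_v$ nearest to the real axis are thus simple poles at $x=\pm i\pi\kappa$. This agrees with the one-loop observation of [4] that a bath replaces the branch point by a pole. In physical units, the damping rate of the limiting line is
$$\Gamma_{\rm d}=\pi\kappa T=\alpha T\left[1-\frac{1-v^2}{v}\operatorname{artanh}v\right]=2\alpha T\sum_{j\ge1}\frac{v^{2j}}{4j^2-1}.\tag{26}$$
It starts as $\frac23\alpha Tv^2$ and increases to $\alpha T$ as $v\to1$. For $v=0$ the limit (21) is a delta function, so an electron at rest has no width of order $T$.

We can now compare with [7,8]. Keeping only the last term of the bracket in (1) gives the total weight $-\alpha/\pi$. With this term alone, (6) reproduces the growing Feynman gauge solution of [7] at every velocity. The rate assigned to that solution, $\alpha T(1-v^2)\operatorname{artanh}(v)/v$, is exactly $\alpha T-\Gamma_{\rm d}$. The other two terms of (1) make $d\gamma$ positive and reverse the velocity dependence. Hence the width $\alpha T$ at rest, and the narrowing with velocity reported in [8], belong to the Feynman gauge propagator. They are not shared by an electron created together with its Coulomb field.

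If the Doppler factor $\xi$ in (6) is replaced by 1, the Fourier integral becomes Weldon's distribution [3],
$$\frac{(2\pi)^{\gamma-2}}{\Gamma(\gamma)}\,e^{x/2}\left|\Gamma\!\left(\frac\gamma2+\frac{ix}{2\pi}\right)\right|^2 .\tag{27}$$
By the reflection formula for the gamma function, the closed form in [8] is proportional to (27) continued to $\gamma=-\alpha/\pi$.

The proof also applies to non-thermal radiation. For the bare electron, the Planck distribution entered only through (14) and the convergence of the rescaled $\tau_T$. We may therefore replace it by any occupation number $n_*(\omega/\varepsilon,\hat{\mathbf n})$ of a stationary chaotic field, provided that $\int n_*(y,\hat{\mathbf n})\,y(1+y)^r\,dy\,d\hat{\mathbf n}<\infty$ for all $r$. Then (20) and (21) hold with $\varepsilon$ in place of $T$. In the limit, (5) is replaced by
$$\ln\hat\tau(t)=-2\int d\gamma\int_0^\infty\frac{dy}{y}\,n_*(y,\hat{\mathbf n})(1-\cos y\xi t).$$

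## V. SUMMARY

In this paper we derived the low temperature spectral function of an electron with recoil and spin in a bath of photons. At every coupling and every regular momentum it factorizes according to (20). For $\gamma<1$ it converges to the universal line (21), whose damping rate is (26). The eikonal resummation is thus exact in this limit, once it is evaluated at the renormalized velocity. The remaining dynamics enters only through $E(P)$ and the constant $Z$.

The model has an ultraviolet cutoff and no pair creation. The limit is taken at fixed $w/T$, so we make no claim about arbitrarily long times at fixed temperature. At strong coupling we proved $Z>0$ for all hard states outside a proper subspace, but we did not exclude an accidental zero for the bare electron. The scaling limit for $\gamma\ge1$ is not established here.
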